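\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Automorphisms of $d$-generator $p$-groups]{The number of automorphisms \\ of finite $p$-groups with $d$ generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite $p$-groups, automorphisms, divisibility conjecture, Fuchsian groups}

\begin{abstract}
We show that the order of a non-abelian finite $p$-group $G$ with $d$ generators divides $|\Aut(G)|^d$, and that the exponent $d$ is best possible for every prime $p$ and every $d\ge 2$. More precisely, the numbers $\log|\Aut(G)|/\log|G|$ are dense in $[1/d,d]$. In particular, the divisibility conjecture fails for two-generator $p$-groups.
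\end{abstract}

\maketitle

\section{Introduction}

This paper determines what remains true, for groups with a given number of generators, of the following classical conjecture \cite[Problem 12.77]{kourovka}.

\vspace{.1in}

\noindent{\bf Divisibility Conjecture.} The order of a non-abelian finite $p$-group divides the order of its automorphism group.

\vspace{.1in}

Many cases of this statement are known. Ree \cite{ree} proved it in 1958 for groups of exponent $p$. In 1966 it was obtained by Otto \cite{otto} for groups of maximal class, and a theorem of Gasch\"utz \cite{gaschutz} gave it for groups with centre of order $p$. Faudree \cite{faudree} treated groups of class $2$, and Davitt \cite{davitt} metacyclic groups of odd order. Later it was verified for almost all $2$-groups of each coclass by Eick \cite{eick}, for groups of coclass $2$ by Fouladi, Jamali and Orfi \cite{fjo}, and for groups with an abelian maximal subgroup by Fern\'andez-Alcober and Thillaisundaram \cite{ft}.

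In 2015, Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{gj} disproved the conjecture. Their examples are quotients of a uniform pro-$p$ group of dimension $41$. They need $41$ generators and satisfy $|\Aut(G)|=O(|G|^{40/41})$. The same authors asked whether $|\Aut(G)|\ge\varphi(|G|)^{\alpha}$ holds for all finite groups with some constant $\alpha>0$, where $\varphi$ is Euler's function. Recently, Gan, Omirov and Ruan \cite{gor} constructed $p$-groups with $|\Aut(G)|=|G|$ for all $p\ge7$. To our knowledge, the conjecture has remained open for two-generator groups, which include the metacyclic groups and those of maximal class, and the best exponent $\alpha$ was not known for any fixed number $d\ge2$ of generators.

We settle both problems. For a non-trivial finite group $G$, put
$$a(G)=\frac{\log|\Aut(G)|}{\log|G|}.$$

\vspace{.1in}

\noindent{\bf Main Theorem.} {\it Let $p$ be a prime, let $d\ge2$, and let $\mathcal P_d$ be the class of non-abelian finite $p$-groups whose minimal number of generators is $d$.

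(i) If $G\in\mathcal P_d$, then $|G|$ divides $|\Aut(G)|^d$, and $1/d\le a(G)\le d$.

(ii) For every $\alpha\in[1/d,d]$ there are groups $G_j\in\mathcal P_d$ with $|G_j|\to\infty$ and $a(G_j)\to\alpha$.

(iii) For every $\varepsilon>0$, infinitely many $G\in\mathcal P_d$ of derived length at most $3$ satisfy $a(G)<\frac{d+2}{2d+1}+\varepsilon$.}

\vspace{.1in}

Thus, for every prime $p$, there are two-generator $p$-groups with fewer than $|G|^{1/2+\varepsilon}$ automorphisms. There are also two-generator $p$-groups of derived length at most $3$ with fewer than $|G|^{4/5+\varepsilon}$ automorphisms.

Part (i) is the easy half. It is close to the bound of Ellis and Wiegold \cite{ew} for Schur multipliers, and it uses central automorphisms in the manner of Ledermann and Neumann \cite{ln}. For (ii) and (iii) we take, as in \cite{gj}, finite quotients of an infinite group with finite abelianization and infinite centre. Our groups come from Fuchsian groups, and we bound the number of automorphisms by counting tuples of elements of bounded order with product $1$.

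Section 2 collects the facts on nilpotent groups and free Lie algebras that we need. In Section 3 we prove a lower and an upper bound for the number of automorphisms, and we construct the infinite groups. The Main Theorem is proved in Section 4.

Our notation is standard. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and $x^G$ is the conjugacy class of $x$ in $G$. The centre, the derived subgroup, the Frattini subgroup and the $k$-th lower central term of $G$ are $Z(G)$, $G'$, $\Phi(G)$ and $\gamma_k(G)$. The subgroup generated by all $m$-th powers is $G^m$, and $d(G)$ is the minimal number of generators of $G$. From now on, logarithms are taken to the base $p$.

\section{Preliminaries and known results}

We begin with the index of power subgroups in nilpotent groups.

\begin{lem}\label{powers}
Let $H$ be a finitely generated nilpotent group of Hirsch length $h$. Then $\log|H:H^{p^e}|=he+O(1)$, where the error is bounded independently of $e$.
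\end{lem}
\begin{proof}
Take a series of $H$ with cyclic factors. Each of the $h$ infinite factors contributes at most $p^e$ to the index, and the finite factors contribute a bounded amount. This gives the upper bound.

For the lower bound we may assume that $H$ is torsion-free. Choose a central series $H=H_0>\dots>H_h=1$ with infinite cyclic factors. By a lemma of Blackburn \cite{blackburn}, there is an integer $k$, depending only on $p$ and the class of $H$, such that for $e\ge k$ every element of $H^{p^e}$ has the form $g^{p^{e-k}}$. If such an element lies in $H_i$, then so does $g$, because $H/H_i$ is torsion-free. Hence the image of $H^{p^e}\cap H_i$ in $H_i/H_{i+1}$ has index at least $p^{e-k}$. The product of these $h$ indices is $|H:H^{p^e}|$.
\end{proof}

For a finite-dimensional rational vector space $V$, let $L_k(V)$ be the component of degree $k$ of the free Lie algebra on $V$. We need two special cases of the formulas of Witt and Brandt (see \cite{reutenauer}).

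\begin{thm}\label{brandt}
We have $\dim L_k(V)\le(\dim V)^k/k$. If a finite group acts on $V$ with character $\theta$ and $\ell$ is a prime, then the character of $L_\ell(V)$ is
$$g\mapsto\frac{\theta(g)^\ell-\theta(g^\ell)}{\ell}.$$
\end{thm}

The next result is due to Labute \cite{labute}.

\begin{thm}\label{labute}
Let $N=\langle a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]\rangle$ with $g\ge1$, and let $V=(N/N')\otimes\Q$. The kernel of the natural surjection
$$\bigoplus_k L_k(V)\longrightarrow\bigoplus_k\big(\gamma_k(N)/\gamma_{k+1}(N)\big)\otimes\Q$$
is the ideal generated by $\omega=\sum_i[a_i,b_i]\in L_2(V)$.
\end{thm}

In degree $k\ge2$ this ideal is spanned by the elements $[\omega,v_1,\dots,v_{k-2}]$ with $v_i\in V$. So its dimension in that degree is at most $(\dim V)^{k-2}$.

It is well known that, in a nilpotent group generated by $x_1,\dots,x_k$, every element of the derived subgroup has the form $[x_1,g_1]\cdots[x_k,g_k]$ (see \cite{segal}). The usual proof also counts the solutions, and we give the version that we use.

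\begin{lem}\label{count}
Let $G$ be a finite nilpotent group generated by $x_1,\dots,x_k$, and let $w\in x_1\cdots x_kG'$. The number of tuples $(y_1,\dots,y_k)$ with $y_i\in x_i^G$ and $y_1\cdots y_k=w$ is
$$\frac{|x_1^G|\cdots|x_k^G|}{|G'|}.$$
In particular, $|G'|$ divides $|x_1^G|\cdots|x_k^G|$.
\end{lem}
\begin{proof}
For $g_1,\dots,g_k\in G$, put $\phi(g_1,\dots,g_k)=x_1^{g_1}\cdots x_k^{g_k}$. Every tuple of conjugates arises from $\prod_i|C_G(x_i)|$ tuples $(g_1,\dots,g_k)$. So it suffices to show that $|\phi^{-1}(w)|=|G|^k/|G'|$. We use induction on the class $c$ of $G$, the case $c\le1$ being clear.

Let $c\ge2$, $A=\gamma_{c-1}(G)$ and $B=\gamma_c(G)$. Since $B$ is central, for $a_i\in A$ we have
$$\phi(a_1g_1,\dots,a_kg_k)=\phi(g_1,\dots,g_k)\,[x_1,a_1]\cdots[x_k,a_k].$$
The commutator map $G\times A\to B$ is multiplicative in each variable, and the $x_i$ generate $G$. Hence every $b\in B$ has the form $[x_1,a_1]\cdots[x_k,a_k]$. It follows that the fibres $\phi^{-1}(wb)$, $b\in B$, all have the same size. By induction, their union has size
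$$|B|^k\,\frac{|G/B|^k}{|G'/B|}=|B|\,\frac{|G|^k}{|G'|},$$
and the lemma follows.
\end{proof}

\section{Tools and auxiliary results}

The first lemma produces automorphisms.

\begin{lem}\label{lower}
Let $G$ be a non-abelian finite $p$-group, let $x\in G$, and let $\chi:G\to\Z/r\Z$ be a homomorphism with $\chi(x)=1$. Then $r\,|x^G|$ divides $|\Aut(G)|$.
\end{lem}
\begin{proof}
Let $m$ be the order of $xZ(G)$ if $x$ is not central, and let $m=p$ otherwise. In both cases $m\,|x^G|$ divides $|G:Z(G)|=|\Inn(G)|$. So we may assume that $r>m$.

The element $w=x^m$ lies in $Z(G)\cap\Phi(G)$. Put $U=\{u\in\langle w\rangle: u^r=1\}$. For $u\in U$, the map $\beta_u:g\mapsto gu^{\chi(g)}$ is an endomorphism which is trivial modulo $\Phi(G)$, and so it is an automorphism. These maps are distinct, and $\beta_v\circ\beta_u=\beta_{uv^{1+\chi(u)}}$. Thus they form a group $B$ of order $|U|$.

If $\beta_u$ is inner, then it fixes $w$ and preserves $\chi$, so that $u^m=1$ and $\chi(u)=0$. If $w$ has order at least $r$, then $U$ is cyclic of order $r$, and the first condition defines a subgroup of index $r/m$ in $U$. Otherwise $U=\langle w\rangle$, and the second condition defines a subgroup of index $r/m$. In either case the order of the $p$-group $B\Inn(G)$ is divisible by $(r/m)|G:Z(G)|$, and hence by $r\,|x^G|$.
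\end{proof}

The next lemma limits the number of automorphisms. It is a finite analogue of the dimension counts of Weil \cite{weil} and Scott \cite{scott} for derivations of Fuchsian groups.

\begin{lem}\label{upper}
Let $G$ be a finite $p$-group generated by elements $x_0,\dots,x_d$ such that $x_0\cdots x_d=1$ and $x_i^q=1$ for all $i$. Let $C\le Z(G)$, and let $t$ be the number of solutions of $c^q=1$ in $C$. Then every coset of $C$ contains at most $t$ solutions of $g^q=1$, and
$$|\Aut(G)|\le\frac{\big(t\,|G:C|\big)^{d+1}}{|G'|}.$$
\end{lem}
\begin{proof}
If $g^q=(gc)^q=1$ with $c\in C$, then $c^q=1$. This proves the first assertion. So the set $\Omega=\{g\in G:g^q=1\}$ has at most $t\,|G:C|$ elements.

An automorphism $\beta$ is determined by the tuple $(\beta(x_0),\dots,\beta(x_d))$. Sort the automorphisms according to the conjugacy classes $K_0,\dots,K_d\subseteq\Omega$ of the entries of this tuple. If $(K_0,\dots,K_d)$ occurs, then $K_0\times\dots\times K_d$ contains a generating tuple with product $1$. By Lemma \ref{count}, it then contains exactly $|K_0|\cdots|K_d|/|G'|$ tuples with product $1$. Summing over the tuples of classes that occur, we get $|\Aut(G)|\le|\Omega|^{d+1}/|G'|$.
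\end{proof}

To exploit Lemma \ref{upper}, we need $C$ to be large compared with $G/C$, while $q$ and $t$ stay bounded. The following groups will provide this.

\begin{dfn}\label{setup}
Let $d\ge2$, let $q>d$ be a power of $p$, and let $\ell$ be an odd prime. Put $b=\gcd(q,d)$ and
$$\Gamma=\langle x_0,\dots,x_d\mid x_0^{q/b},\ x_1^q,\dots,x_d^q,\ x_0x_1\cdots x_d\rangle.$$
Let $X=\langle\xi\rangle$ be cyclic of order $q$. Let $N$ be the kernel of the homomorphism $\pi:\Gamma\to X$ given by $\pi(x_0)=\xi^{-d}$ and $\pi(x_i)=\xi$ for $i\ge1$. Put
$$K=\gamma_\ell(N),\qquad C=K/[K,\Gamma].$$
We denote by $h$ the Hirsch length of $N/K$, and by $z$ the torsion-free rank of the finitely generated abelian group $C$.
\end{dfn}

The group $X$ acts on $V=(N/N')\otimes\Q$ by conjugation. Let $\theta$ be the character of this action, and let $n=\dim V$.

\begin{lem}\label{surface}
The group $N$ is the fundamental group of a closed orientable surface of positive genus, and $n=(d-1)q+2-d-b$. For $1\ne g\in X$, we have $\theta(g)=2-d-b$ if $g\in\langle\xi^d\rangle$, and $\theta(g)=2-d$ otherwise.
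\end{lem}
\begin{proof}
The group $\Gamma$ is the orbifold fundamental group of a sphere with $d+1$ cone points, of orders $q/b,q,\dots,q$. These are also the orders of $\pi(x_0),\dots,\pi(x_d)$. Hence $N$ is the fundamental group of a closed orientable surface $S$, which is a branched cover of the sphere with group $X$. Moreover, $V\cong H_1(S,\Q)$ as an $X$-module.

A simple path through the cone points gives the sphere a cell structure with $d+1$ vertices, $d$ edges and one face. Lift this structure to $S$. Then $X$ permutes the edges and the faces freely. The vertices consist of $d$ fixed points and one orbit $X/\langle\xi^d\rangle$ of size $b$. Let $\rho$ be the regular character of $X$, and let $\tau$ be the permutation character of that orbit. The Hopf trace formula gives
$$2-\theta=(d+\tau)-d\rho+\rho,$$
and the stated values follow. Finally, $q>d\ge b$ gives $n\ge(d-1)^2>0$.
\end{proof}

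\begin{lem}\label{ratio}
For fixed $p$, $d$ and $\ell$, we have
$$\liminf_{q\to\infty}\frac zh\ \ge\ (d-1)\,\frac{\ell-1}{\ell}.$$
\end{lem}
\begin{proof}
By Theorem \ref{brandt},
$$h\le\sum_{k=1}^{\ell-1}\dim L_k(V)\le\frac{n^{\ell-1}}{\ell-1}+\ell\,n^{\ell-2}.$$
The group $C$ is the group of coinvariants of $X$ in $\gamma_\ell(N)/\gamma_{\ell+1}(N)$. So Theorem \ref{labute} gives $z\ge\dim L_\ell(V)^X-n^{\ell-2}$. By Lemma \ref{surface} we have $|\theta(g)|\le2d$ for $g\ne1$, and $|\theta(g)|\le n$ holds for all $g$. Theorem \ref{brandt} now yields
$$\dim L_\ell(V)^X=\frac1{q\ell}\sum_{g\in X}\big(\theta(g)^\ell-\theta(g^\ell)\big)\ge\frac1\ell\Big(\frac{n^\ell}{q}-(2d)^\ell-n\Big).$$
As $q\to\infty$, we have $n\to\infty$ and $n/q\to d-1$. Since $\ell\ge3$, it follows that
$$z\ge\Big(\frac{d-1}{\ell}-o(1)\Big)n^{\ell-1}\quad\text{and}\quad h\le\Big(\frac1{\ell-1}+o(1)\Big)n^{\ell-1}.\qedhere$$
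\end{proof}

\section{Proof of the Main Theorem}

We first dispose of part (i).

\begin{thm}\label{partone}
If $G\in\mathcal P_d$, then $|G|$ divides $|\Aut(G)|^d$, and $|\Aut(G)|\le|G|^d$.
\end{thm}
\begin{proof}
Choose $x_1,\dots,x_d\in G$ such that $G/G'=\langle x_1G'\rangle\times\dots\times\langle x_dG'\rangle$, and let $r_i$ be the order of $x_iG'$. The $x_i$ generate $G$, which gives the second assertion. By Lemma \ref{count}, the order $|G|=r_1\cdots r_d\,|G'|$ divides $\prod_i r_i|x_i^G|$. Each factor of this product divides $|\Aut(G)|$, by Lemma \ref{lower} applied to the projection onto $\langle x_iG'\rangle$.
\end{proof}

For the other two parts, fix $d$, $q$ and $\ell$, and keep the notation of Definition \ref{setup}.

\begin{dfn}
For integers $e\ge1$ and $0\le f\le e$, put
$$G_{e,f}=\Gamma/N^{p^e}K^{p^f}[K,\Gamma].$$
We write $N_{e,f}$ and $C_{e,f}$ for the images of $N$ and $K$ in $G_{e,f}$, and we still write $x_i$ for the image of $x_i$.
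\end{dfn}

The subgroup $C_{e,f}=\gamma_\ell(N_{e,f})$ is central, and $G_{e,f}/C_{e,f}\cong G_{e,0}$. The group $N_{e,f}$ is finitely generated, nilpotent of class at most $\ell$, and of exponent dividing $p^e$. Its index is $q$. Hence $G_{e,f}$ is a finite $p$-group. Below, $O(1)$ denotes a quantity bounded independently of $e$ and $f$.

\begin{lem}\label{orders}
We have $d(G_{e,f})=d$, $|G_{e,f}:G_{e,f}'|\le q^d$ and
$$\log|G_{e,f}|=he+zf+O(1).$$
In particular, $G_{e,f}\in\mathcal P_d$ for all large $e$.
\end{lem}
\begin{proof}
The elements $x_1,\dots,x_d$ generate $\Gamma$ and have order dividing $q$. This bounds the abelianization. Since $b\le d<q$, the prime $p$ divides $q/b$, and so $\Gamma/\Gamma'\Gamma^p$ has order $p^d$. The kernel of $\Gamma\to G_{e,f}$ lies in $\Gamma'\Gamma^p$. Thus $d(G_{e,f})=d$.

Applying Lemma \ref{powers} to $N/K$ and to $N/[K,\Gamma]$, we get
$$\log|G_{e,0}|=he+O(1),\qquad\log|G_{e,e}|=(h+z)e+O(1).$$
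Hence $\log|C_{e,e}|=ze+O(1)$, and the kernel of the surjection $C/C^{p^e}\to C_{e,e}$ has bounded order. As $C_{e,f}\cong C_{e,e}/C_{e,e}^{p^f}$, the same is true of the kernel of $C/C^{p^f}\to C_{e,f}$. Therefore $\log|C_{e,f}|=zf+O(1)$, as required.
\end{proof}

\begin{thm}\label{estimate}
Put $s=z/h$ and $\delta=d-1-s$. Then
$$\Big(d-\frac{d+1}{d}\,\delta\Big)he-zf+O(1)\ \le\ \log|\Aut(G_{e,f})|\ \le\ dhe-zf+O(1).$$
\end{thm}
\begin{proof}
Write $G=G_{e,f}$. The group $C_{e,f}$ is a quotient of $C$, so it contains at most $t=q^{d(C)}$ solutions of $c^q=1$. Lemmas \ref{upper} and \ref{orders} give
$$\log|\Aut(G)|\le(d+1)he-(he+zf)+O(1),$$
which is the upper bound.

For the lower bound, take $y_i\in x_i^G$ with $y_0\cdots y_d=1$. The $y_i$ satisfy the defining relations of $\Gamma$, so there is a homomorphism $\psi:\Gamma\to G$ with $\psi(x_i)=y_i$. Since $X$ is abelian, the composite of $\psi$ with $G\to X$ is $\pi$. Hence $\psi(N)\le N_{e,f}$, and so $\psi(K)\le C_{e,f}$. Now $N_{e,f}$ has exponent dividing $p^e$, and $C_{e,f}$ is central of exponent dividing $p^f$. Thus $\psi$ kills $N^{p^e}K^{p^f}[K,\Gamma]$ and induces an endomorphism of $G$. This endomorphism is the identity modulo $G'$, so it is an automorphism. By Lemma \ref{count},
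\begin{equation}\label{eq:low}
|\Aut(G)|\ge\frac{P_{e,f}}{|G'|},\qquad\text{where }P_{e,f}=\prod_{i=0}^d\big|x_i^{G_{e,f}}\big|.
\end{equation}

It remains to estimate $P_{e,f}$. Class sizes do not increase on passing to a quotient, so $P_{e,f}\ge P_{e,0}$. By the first assertion of Lemma \ref{upper}, the class of $x_i$ in $G_{e,e}$ meets each coset of $C_{e,e}$ in at most $t$ elements. Hence $P_{e,0}\ge P_{e,e}/t^{d+1}$.

Any $d$ of the elements $x_0,\dots,x_d$ generate $G_{e,e}$. By Lemma \ref{count}, the product of their class sizes is at least $|G_{e,e}'|$. Multiplying these $d+1$ inequalities, we obtain $P_{e,e}^{\,d}\ge|G_{e,e}'|^{d+1}$. Altogether,
$$\log P_{e,f}\ge\frac{d+1}{d}\,(h+z)e+O(1).$$
Since $h+z=(d-\delta)h$, the lower bound follows from \eqref{eq:low} and Lemma \ref{orders}.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of parts (ii) and (iii) of the Main Theorem]
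Let $\alpha\in(1/d,d]$ and $\varepsilon>0$. Write $\alpha=(d-\sigma)/(1+\sigma)$ with $0\le\sigma<d-1$. By Lemma \ref{ratio}, we can choose first $\ell$ and then $q$ so large that $s>\sigma$ and $\delta<\varepsilon$. Put $f=\lfloor\sigma e/s\rfloor$, so that $0\le f\le e$ and $zf=\sigma he+O(1)$. Lemma \ref{orders} gives $\log|G_{e,f}|=(1+\sigma)he+O(1)$. Hence, by Theorem \ref{estimate},
$$\alpha-\tfrac32\,\varepsilon-o(1)\le a(G_{e,f})\le\alpha+o(1)\qquad(e\to\infty).$$
So $\mathcal P_d$ contains groups $G$ of arbitrarily large order with $|a(G)-\alpha|<2\varepsilon$. As $\alpha$ and $\varepsilon$ are arbitrary, this proves (ii) on the whole closed interval.

For (iii), take $\ell=3$ and $f=e$. Then $N_{e,e}$ has class at most $3$, so it is metabelian. The quotient $G_{e,e}/N_{e,e}$ is cyclic. Thus $G_{e,e}$ has derived length at most $3$. By Lemma \ref{orders} and Theorem \ref{estimate},
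\begin{equation}\label{eq:final}
\limsup_{e\to\infty}a(G_{e,e})\le\frac{d-s}{1+s}.
\end{equation}
The right-hand side is a decreasing function of $s$, and its value at $s=2(d-1)/3$ is $(d+2)/(2d+1)$. Taking $q$ large in Lemma \ref{ratio} completes the proof.
\end{proof}

For nilpotent groups with a bounded number of generators, this gives the best constant in the question raised in \cite{gj}.

\begin{cor}
Let $d\ge2$. Every finite nilpotent group $G$ generated by $d$ elements satisfies $|\Aut(G)|\ge\varphi(|G|)^{1/d}$. The exponent $1/d$ cannot be increased, even for $p$-groups with $p$ fixed.
\end{cor}
\begin{proof}
Both sides are multiplicative over the Sylow subgroups, so we may assume that $G$ is a $p$-group. If $G$ is non-abelian, we apply Theorem \ref{partone}. If $G$ is abelian, then $\Aut(G)$ is transitive on the elements of maximal order, and there are at least $\varphi(|G|)$ of these. The last assertion follows from part (ii) of the Main Theorem.
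\end{proof}

\begin{rmk}
Small parameters already give counterexamples to the Divisibility Conjecture. Take $d=2$, $\ell=3$ and $q=p=11$. Then $n=10$ and $\theta(g)=-1$ for $g\ne1$. Hence $h=10+44=54$, $V^X=0$ and $\dim L_3(V)^X=30$. The kernel in Theorem \ref{labute} is a quotient of $V$ in degree $3$, so $z=30$. The groups $G_{e,e}$ are generated by two elements of order $11$ and have a maximal subgroup of class at most $3$. By \eqref{eq:final}, they satisfy $\limsup a(G_{e,e})\le13/14$.
\end{rmk}

Our method needs a centre of large exponent, and it gives no metabelian counterexamples. We do not know whether the Divisibility Conjecture holds for metabelian groups, or for all groups with elementary abelian centre. Partial results on the latter are in \cite{ft}.

\end{document}
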